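\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\cf}{cf}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\title{Free sequences and $\Sigma^1_3$ sets in the Sacks model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schilhan's theorem that the Mansfield-Solovay Theorem extends to $\Sigma^1_3$ sets in iterated Sacks models. The main point is that a $\Pi^1_2$ statement forced by a condition holds for every sequence in that condition whose entries are each new over the earlier ones, whether or not the sequence is generic.
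\end{abstract}

\maketitle

\section{Introduction}

Our notation for the pointclasses $\Sigma^1_n(r)$, $\Pi^1_n(r)$ and $\Delta^1_n(r)$ is that of \cite{Moschovakis}. Perfect sets are non-empty by convention. The following terminology comes from \cite{Schilhan}.

\begin{definition}
For a lightface pointclass $\Gamma$ and an inner model $M$, the statement $\MS(\Gamma,M)$ asserts that, for each real $r$, every set in $\Gamma(r)$ is contained in $M[r]$ or has a perfect subset.
\end{definition}

In these terms, the theorem of Mansfield and Solovay is $\MS(\Sigma^1_2,L)$ (see \cite[Theorem 25.23]{Jech}). No more is provable in general, since there may be a non-constructible $\Pi^1_2$ singleton \cite{Jensen}. Schilhan discovered that iterating Sacks forcing gains a full projective level. The purpose of this note is to give a simpler proof of his result.

\begin{thm}[{Schilhan \cite[Theorem 1.4]{Schilhan}}]\label{thm:main}
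Suppose that $\lambda=1$ or that $\lambda$ is a limit ordinal with $\cf(\lambda)>\omega$. Then the countable support iteration of Sacks forcing of length $\lambda$ forces $\MS(\Sigma^1_3,V)$.
\end{thm}

As shown in \cite{Schilhan}, over $L$ neither the pointclass nor the hypothesis on $\lambda$ can be improved for iterations of length greater than $1$. When $\cf(\lambda)>\omega$, it also follows, by an argument of Brendle and L\"owe \cite{BrendleLoewe}, that all $\mathbf{\Sigma}^1_3$ sets in the extension are Marczewski measurable. In particular, none of them is a Bernstein set.

The original proof goes through a perfect set of generic sequences. A reflection theorem first moves the problem to a countable stage of the iteration. Conditions are then coded by reals, to show that forcing a $\Pi^1_2$ formula is a $\Pi^1_2$ relation. The central step is that, in an extension by an iteration of countable limit length, a sequence of that length with generic proper initial segments is itself generic. Finally, a name is read by an injective function.

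We need none of these steps, because we replace genericity by a weaker property. Call a sequence of reals \emph{free} if each entry is new over the model generated by the preceding entries. Free sequences are easy to construct, and freeness passes to limits by its very definition. Still, a free sequence in a condition satisfies every $\Pi^1_2$ statement that the condition forces (Proposition~\ref{prop:transfer}). This is proved by a single recursion along the iteration. About Sacks forcing we quote only three standard facts, on which \cite{Schilhan} relies as well.

Several ideas come from earlier work. It is a familiar principle that forced $\Pi^1_2$ statements hold for all reals that avoid the small Borel sets of the ground model; see the quasi-generic reals of \cite{BHL,Ikegami}. The closest relative of Lemma~\ref{lem:analytic} known to us is the dichotomy of Kanovei and Zapletal for analytic sets and transfinite Fubini powers of ideals \cite[Theorem 5.1.9]{Zapletal}. Our lemma can be viewed as an effective variant for the ideal of countable sets, and we prove it directly. The division into two cases at the end of the proof, with a join in one case and branching along a cofinal sequence in the other, is adapted from \cite[Proposition 5.8]{Schilhan}.

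Section~\ref{sec:Sacks} fixes notation and lists the quoted facts. Free sequences are treated in Section~\ref{sec:free}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The last section contains a question.

\section{The Sacks model}\label{sec:Sacks}

Sacks forcing $\Sa$ is the set of perfect subtrees of $2^{<\omega}$ under inclusion, and $\Sa^{*\lambda}$ is its countable support iteration of length $\lambda$. We fix an $\Sa^{*\lambda}$-generic sequence $\bar s=\langle s_\xi:\xi<\lambda\rangle$ over $V$, with canonical name $\dot{\bar s}$.

\begin{fact}[{Baumgartner, Laver \cite{BaumgartnerLaver}; see also \cite{Jech}}]\label{fact:tail}
The forcing $\Sa^{*\lambda}$ is proper, so it preserves $\omega_1$ and the uncountability of cofinalities. If $\lambda=\gamma+\lambda'$, then $V[\bar s]$ is a generic extension of $V[\bar s\res\gamma]$ by the forcing $\Sa^{*\lambda'}$ of that model.
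\end{fact}

The letter $C$ always denotes a countable subset of $\lambda$ in $V$, and $\bar s_C$ abbreviates $\bar s\res C$. For $\bar u\in(2^\omega)^C$ and $\xi\le\lambda$, we write $\bar u\res\xi$ for the restriction of $\bar u$ to $C\cap\xi$. For $X\subseteq(2^\omega)^C$, we put $X\res\xi=\{\bar u\res\xi:\bar u\in X\}$.

Each $C$ comes with a fixed injection $n\colon C\to\omega$ in $V$, through which sequences indexed by $C$, and their initial segments, are treated as reals. A code for a subset of $(2^\omega)^C$ is understood to include $n[C]$ and the order induced on it. Coded sets and functions are reinterpreted in extensions without change of notation.

\begin{definition}
A non-empty closed set $X\subseteq(2^\omega)^C$ is \emph{iterated perfect} if, for all $\xi\in C$ and $\bar u\in X\res\xi$, the section
\[
X_{\bar u,\xi}=\{t_\xi:\bar t\in X,\ \bar t\res\xi=\bar u\}
\]
is perfect. An iterated perfect set $X'\subseteq(2^\omega)^{C'}$ \emph{strengthens} $X$ if $C\subseteq C'$ and the projection of $X'$ to $(2^\omega)^C$ is contained in $X$.
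\end{definition}

By Shoenfield absoluteness, an iterated perfect set $X\in V$ remains so in all extensions. It determines a condition $p_X\in\Sa^{*\lambda}$ with support $C$, whose entry at $\xi\in C$ names the tree of the section of $X$ over $\bar s_C\res\xi$. This condition is in the generic filter if and only if $\bar s_C\in X$.

\begin{fact}[{Continuous reading; see \cite[Section 7.1]{CP}, \cite{Kanovei}, \cite[Section 5.1]{Zapletal}}]\label{fact:reading}
The map $X\mapsto p_X$ is a dense embedding of the iterated perfect sets into $\Sa^{*\lambda}$. For each name $\dot a$ for a real, there are densely many $X\subseteq(2^\omega)^C$ carrying a continuous function $f\colon X\to\omega^\omega$ with $p_X\Vdash\dot a=f(\dot{\bar s}_C)$.
\end{fact}

A reading persists when $X$ is strengthened. So finitely many reals of $V[\bar s]$ can be read on one set $X$ with $\bar s_C\in X$, and $p_X$ can be taken below any given member of the generic filter. Applying the fact to $\Sa^{*\beta}$ shows that a real of $V[\bar s\res\beta]$ can be read by a function defined on $X\res\beta$. Also, if $\cf(\lambda)>\omega$, then every real appears at a stage before $\lambda$, so that no model $V[a]$, with $a$ a real, contains all reals of $V[\bar s]$.

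\begin{fact}[{Degree structure; see \cite{Groszek}, \cite[Theorem 1]{Kanovei}}]\label{fact:degrees}
For every real $r\in V[\bar s]$ there is $\gamma\le\lambda$ such that $V[r]$ and $V[\bar s\res\gamma]$ have the same reals.
\end{fact}

This last fact will serve only to move the parameter $r$ into the ground model.

\section{Free sequences}\label{sec:free}

\begin{definition}
A sequence $\bar t\in(2^\omega)^C$ in $V[\bar s]$ is \emph{free} if $t_\xi\notin V[\bar t\res\xi]$ for every $\xi\in C$.
\end{definition}

For example, $\bar s_C$ and its initial segments are free. We use two classical results of effective descriptive set theory.

\begin{fact}[{see \cite[4D.3 and 4F.1]{Moschovakis}}]\label{fact:effective}\leavevmode
\begin{enumerate}
\item (Kleene) The relation $a\in\Delta^1_1(b)$ is $\Pi^1_1$.
\item (Harrison) A $\Sigma^1_1(b)$ set of reals with an element outside $\Delta^1_1(b)$ has a perfect subset.
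\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:analytic}
Let $B\subseteq(2^\omega)^C$ be an analytic set coded in $V$. If $B$ has a free element in $V[\bar s]$, then some $p\in\Sa^{*\lambda}$ forces $\dot{\bar s}_C\in B$.
\end{lemma}

\begin{proof}
Let $c\in V$ be a code for $B$. By Kleene's theorem, the set
\[
B'=\{\bar u\in B: u_\xi\notin\Delta^1_1(c,\bar u\res\xi)\text{ for all }\xi\in C\}
\]
is $\Sigma^1_1(c)$. It contains the free elements of $B$, so by absoluteness it is non-empty in $V$. Write $B'=\pi[F]$, where $F\subseteq\omega^\omega$ is $\Pi^0_1(c)$ and $\pi$ is recursive in $c$. This equation remains true in forcing extensions. Recall the injection $n\colon C\to\omega$. For $w\in F$ and $\xi\in C$, let
\[
S(w,\xi)=\{\pi(v)_\xi: v\in F,\ v\res n(\xi)=w\res n(\xi),\ \pi(v)\res\xi=\pi(w)\res\xi\}.
\]
This set is $\Sigma^1_1(c,\pi(w)\res\xi)$, as $w\res n(\xi)$ is finite. Its element $\pi(w)_\xi$ is not in $\Delta^1_1(c,\pi(w)\res\xi)$, as $\pi(w)\in B'$. By Harrison's theorem, $S(w,\xi)$ has a perfect subset. The same reasoning applies in every forcing extension.

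By recursion on $\xi\le\lambda$ we define $p\res\xi$, with support contained in $C$, and an $\Sa^{*\xi}$-name $\dot w_\xi$, so that $p\res\xi$ forces:
\begin{enumerate}
\item[(i)] $\dot w_\xi\in F$ and $\pi(\dot w_\xi)\res\xi=\dot{\bar s}_C\res\xi$;
\item[(ii)] $\dot w_\xi\res k=\dot w_\eta\res k$ whenever $\eta<\xi$ and $n(\zeta)\ge k$ for all $\zeta\in C\cap[\eta,\xi)$.
\end{enumerate}
Start with any $w_0\in F$. If $\xi\notin C$, let $p(\xi)$ be trivial and $\dot w_{\xi+1}=\dot w_\xi$. If $\xi\in C$, let $p(\xi)$ name a perfect tree whose branches all lie in $S(\dot w_\xi,\xi)$. This inclusion is $\Pi^1_2$, so it survives the addition of the next Sacks real. Hence $p\res(\xi+1)$ forces $\dot s_\xi\in S(\dot w_\xi,\xi)$, and we let $\dot w_{\xi+1}$ name a witness $v$ to this. In both cases (i) and (ii) are maintained.

Let $\xi$ be a limit. Then $p\res\xi$ is already determined, and we argue in an extension by a generic filter containing it. For each $k$, only finitely many $\zeta\in C$ have $n(\zeta)<k$. By (ii), $w_\eta\res k$ is therefore constant on a final segment of $\xi$. So $\langle w_\eta:\eta<\xi\rangle$ converges, and we let $\dot w_\xi$ name its limit. This maintains (ii). It also maintains (i), since $F$ is closed, $\pi$ is continuous, and $\pi(w_\eta)_\zeta=s_\zeta$ whenever $\zeta\in C$ and $\zeta<\eta<\xi$.

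In the end, $p$ forces $\dot{\bar s}_C=\pi(\dot w_\lambda)\in B$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $X\subseteq(2^\omega)^C$ be an iterated perfect set in $V$, and let $\psi$ be a $\Pi^1_2$ formula with parameters in $V$ such that $p_X\Vdash\psi(\dot{\bar s}_C)$. Then, in $V[\bar s]$, every free $\bar t\in X$ satisfies $\psi(\bar t)$.
\end{prop}

\begin{proof}
Write $\neg\psi(\bar u)$ as ``there is a real $z$ such that $T(\bar u,z)$ is well-founded'', where $T$ is a continuous map, coded in $V$, whose values are trees on $\omega$. Suppose that $\bar t\in X$ is free and that $T(\bar t,z)$ is well-founded, of rank $\alpha$. Since $\omega_1$ is preserved, $\alpha$ is countable in $V$. Thus
\[
B=\{\bar u\in X: T(\bar u,z')\text{ is well-founded of rank}\le\alpha\text{ for some }z'\}
\]
is an analytic set coded in $V$, and it contains $\bar t$. By Lemma~\ref{lem:analytic}, some condition forces $\dot{\bar s}_C\in B$. It then forces both $\neg\psi(\dot{\bar s}_C)$ and that $p_X$ is in the generic filter, a contradiction.
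\end{proof}

The cofinality of $\lambda$ matters only for the supply of free sequences. Below, $a\oplus b\in2^\omega$ is the real with even part $a$ and odd part $b$.

\begin{lemma}\label{lem:extend}
Assume $\cf(\lambda)>\omega$ and work in $V[\bar s]$. Let $X\subseteq(2^\omega)^C$ be iterated perfect with code $c\in V$, let $\bar u\in X\res\delta$ be free, and let $b$ be a real. Then $\bar u$ extends to a free $\bar t\in X$ such that $b\in L[c,\bar t\res(\xi+1)]$ for all $\xi\in C\setminus\delta$.
\end{lemma}

\begin{proof}
We may take $b\in2^\omega$. Choose $t_\xi$ by recursion on $\xi\in C\setminus\delta$. Given $\bar t\res\xi\in X\res\xi$, there is a homeomorphism $\phi$ from $2^\omega$ onto the section $X_{\bar t\res\xi,\xi}$ that is coded in $L[c,\bar t\res\xi]$. Since $\cf(\lambda)>\omega$, there is $a\in2^\omega\setminus V[\bar t\res\xi]$. Put $t_\xi=\phi(a\oplus b)$. Then $a,b\in L[c,\bar t\res(\xi+1)]$, and in particular $t_\xi\notin V[\bar t\res\xi]$. At limit stages the sequence stays in the corresponding projection of $X$, because that projection is compact.
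\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work in $V[\bar s]$. Let $A$ be a $\Sigma^1_3(r)$ set, without loss of generality a subset of $\omega^\omega$, and suppose that $x\in A\setminus V[r]$. We have to find a perfect subset of $A$. Let $\gamma$ be as in Fact~\ref{fact:degrees}. Then $x\notin V[\bar s\res\gamma]$, so $\gamma<\lambda$, and the length of the remaining iteration is again $1$ or of uncountable cofinality. By Fact~\ref{fact:tail} we may replace $V$ with $V[\bar s\res\gamma]$. Thus we assume that $r\in V$ and $x\notin V$.

Write $A=\{x':\exists y\,\varphi(x',y)\}$ with $\varphi$ a $\Pi^1_2(r)$ formula, and fix $y$ with $\varphi(x,y)$. Let $\beta\le\lambda$ be least with $x\in V[\bar s\res\beta]$. By Fact~\ref{fact:reading} and the remarks after it, there are in $V$ an iterated perfect set $X\subseteq(2^\omega)^C$ and continuous functions $f\colon X\res\beta\to\omega^\omega$ and $g\colon X\to\omega^\omega$ such that $\bar s_C\in X$, $f(\bar s_C\res\beta)=x$, $g(\bar s_C)=y$, and
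\[
p_X\Vdash\ \varphi\bigl(f(\dot{\bar s}_C\res\beta),g(\dot{\bar s}_C)\bigr)\ \wedge\ \forall\xi<\beta\ \bigl(f(\dot{\bar s}_C\res\beta)\notin V[\dot{\bar s}\res\xi]\bigr).
\]
Let $c\in V$ code $X$. As the relation $a\notin L[b]$ is $\Pi^1_2$, Proposition~\ref{prop:transfer} shows that every free $\bar t\in X$ satisfies
\[
\varphi\bigl(f(\bar t\res\beta),g(\bar t)\bigr)\quad\text{and}\quad f(\bar t\res\beta)\notin L[c,\bar t\res\xi]\ \text{ for all }\xi\in C\cap\beta.
\]
Let $Y$ be the set of free elements of $X\res\beta$. Each of them extends to a free element of $X$. This follows from Lemma~\ref{lem:extend} if $\cf(\lambda)>\omega$, and it is trivial if $\lambda=1$, since then $\beta=\lambda$. Consequently $f[Y]\subseteq A$, and
\begin{equation}\label{eq:new}
f(\bar u)\notin L[c,\bar u\res\xi]\quad\text{for all }\bar u\in Y\text{ and }\xi\in C\cap\beta.
\end{equation}
It remains to find a perfect subset of $f[Y]$. Note that $C\cap\beta\neq\emptyset$, because $x\notin V$.

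\medskip
\noindent\emph{Case 1: $C\cap\beta$ has a largest element $\delta$.} Put $\bar v=\bar s_C\res\delta$. The compact set
\[
K=\{f(\bar u):\bar u\in X\res\beta,\ \bar u\res\delta=\bar v\}
\]
is coded in $V[\bar v]$ and contains $x\notin V[\bar v]$. So it is uncountable in $V[\bar v]$, and that model has a continuous injection $\phi\colon2^\omega\to K$. The perfect set
\[
Q=\{\phi(s_\delta\oplus z):z\in2^\omega\}\subseteq K
\]
is disjoint from $V[\bar v]$, since $s_\delta\notin V[\bar v]$. Each point of $Q$ is $f(\bar u)$ for some $\bar u\in X\res\beta$ extending $\bar v$. Here $u_\delta\notin V[\bar v]$, as otherwise $f(\bar u)\in V[\bar v]$. Hence $\bar u$ is free, and $Q\subseteq f[Y]$.

\medskip
\noindent\emph{Case 2: $C\cap\beta$ has no largest element.} Then $\lambda\neq1$, so Lemma~\ref{lem:extend} applies. Given $\bar u\in Y$ and $\delta\in C\cap\beta$, it yields $\bar u'\in Y$ with $\bar u'\res\delta=\bar u\res\delta$ and $f(\bar u)\in L[c,\bar u'\res(\delta+1)]$. Applying \eqref{eq:new} to $\bar u'$ and the next element of $C\cap\beta$ after $\delta$, we see that $f(\bar u')\ne f(\bar u)$.

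Fix $\delta_0<\delta_1<\cdots$ cofinal in $C\cap\beta$, and define finite sets $E_0\subseteq E_1\subseteq\cdots\subseteq Y$ as follows. Let $E_0=\{\bar s_C\res\beta\}$. To obtain $E_{k+1}$ from $E_k$, add for each $\bar u\in E_k$ one $\bar u'\in Y$ with $\bar u'\res\delta_k=\bar u\res\delta_k$ and $f(\bar u')\neq f(\bar u)$. Let $E=\bigcup_kE_k$, and let $P$ be the closure of $E$ in the compact set $X\res\beta$.

For each $k$, the set $E\res\delta_k=E_k\res\delta_k$ is finite, so it equals $P\res\delta_k$. Thus every element of $P$ is free below each $\delta_k$, which means that $P\subseteq Y$. The set $f[P]$ is compact and $f[E]$ is dense in it. By construction, every $\bar u\in E$ is a limit of points $\bar u'\in E$ with $f(\bar u')\ne f(\bar u)$. Therefore $f[P]$ has no isolated points, and it is a perfect subset of $f[Y]$.
\end{proof}

\section{Open questions}

Schilhan \cite{Schilhan} asks about the Mansfield-Solovay Theorem after a countable support product of Sacks forcing. In Lemma~\ref{lem:analytic}, the tree at each coordinate is chosen after the earlier generic reals are known, so the argument does not carry over to products as it stands.

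\begin{quest}
Is there a counterpart of freeness for which Proposition~\ref{prop:transfer} holds in the side-by-side Sacks model, and which is common enough there to yield $\MS(\Sigma^1_3,V)$?
\end{quest}

\end{document}
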